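# Murphy's law fails for curves of bounded gonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the singularities of a space of curves are constrained by the dimension of the ambient variety and the gonality of the curves, whatever their degree and genus. If $X$ is a complex projective scheme of dimension $r$, the singularity $\mathbb C^{r+2}/\pm1$ does not occur on $\mathrm{Hom}(\mathbb P^1,X)$, even after discarding nilpotents, passing to a component or taking a retract. The bound is sharp up to an additive constant. We prove a similar theorem for Hilbert schemes of smooth curves of any genus. We also show that cones over general cubics in many variables do not occur on spaces of rational curves, and find the optimal bound for the number of quadratic equations of such a space.

---

The local structure of the Hilbert scheme at a submanifold is encoded in a Lie-theoretic object, the normal Lie atom of [R]. The best known consequence of such a description is numerical: the dimension is at least the number of first-order deformations minus the number of obstructions ([R, Corollary 1.2.3]). Mori's theory of rational curves is built on this estimate [Kol]. One would like to know what else the description implies, that is, which local rings actually arise.

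When all discrete data vary, Vakil [V] showed that every singularity of finite type over $\mathbb Z$ appears on a Hilbert scheme of smooth curves, up to smooth factors. He called this *Murphy's law*. In birational geometry, however, the ambient variety is fixed, the curves are rational, and only the degree is large. The resulting spaces still have unbounded dimension and unboundedly many equations, so one might expect Murphy's law to persist. Our purpose is to show that it fails, even in its weaker forms up to nilpotents and up to retraction (for the latter see [Je]).

For this we attach to a reduced irreducible singularity an integer, its *width*. Roughly, this is the number of tangent vectors needed to generate the second fundamental form of the tangent cone. The width ignores smooth factors, does not increase under retraction, and is at least $n-1$ for $\mathbb C^n/\pm1$. Our main results, for any projective scheme $X$ of dimension $r$, are as follows.

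* Every branch of $\mathrm{Hom}(\mathbb P^1,X)$ has width at most $r$ (Theorem 3.2).
* Every branch of $\mathrm{Hilb}(X)$ at a smooth connected curve has width at most $3(kr+1)$, where $k$ is the gonality of its general member (Theorem 3.4).

In the other direction, every affine variety of dimension at most $r-3$ is open in a reduced component of the Hilbert scheme of rational curves on some smooth $r$-fold (Theorem 3.6). The constraints are not visible in the topology of a singularity. The cone over the Fermat cubic in $n$ variables occurs for rational curves on a threefold, for every $n$, while the cone over a general cubic requires an ambient dimension growing linearly with $n$ (Theorem 3.3).

The reason behind these results is that the bracket governing deformations of a map is linear over the functions on the curve. This makes the quadratic equations Hankel forms. Linearity by itself says nothing about the reduced structure, which may have many more equations. To reach those, we show that at the general point of a component the natural coordinates satisfy a system of linear second-order differential equations. We then follow the symbols of this system into the singular point.

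In §0 we collect some linear algebra, and in §1 we define the width and give examples. Second-order deformation theory occupies §2, and the main theorems are proved in §3. We work over $\mathbb C$, germs are analytic, and $t$ denotes an affine coordinate on $\mathbb P^1$.

## 0. Preliminaries

### 0.1 Hankel forms

Let $W$ be a finite-dimensional vector space. A *shift* on $W$ is a subspace $A\subset W$ with a linear map $t:A\to W$ such that $t-\lambda$ is injective for every $\lambda\in\mathbb C$. The subspaces
$$A_\lambda=(t-\lambda)A,\qquad A_\infty=A$$
all have the same codimension, the *corank* of the shift. A symmetric or alternating bilinear form $q$ on $W$ is *Hankel* if
$$q(ta,b)=q(a,tb)\qquad (a,b\in A).$$
The next lemma abstracts the fact that a Hankel matrix is determined by its first and last rows.

**Lemma 0.1.** *Let $(A,t)$ be a shift on $W$ of corank at most $c$.*

*(i) There is a subspace $S$ of dimension at most $c+1$ such that every Hankel form whose radical contains $S$ is zero.*

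*(ii) Let $K\subset W$ be a subspace contained in $A_\lambda$ for only finitely many $\lambda$. There is a subspace $S$ of dimension at most $c$ such that every Hankel form whose radical contains $S+K$ is zero.*

*Proof.* Put $K=0$ in case (i). If $\dim U\le s-j$ with $j\ge0$, the nonsurjective linear maps $\mathbb C^s\to U$ have codimension at least $j+1$. Apply this to $U=W/(K+A_\lambda)$, with $s=c+1$ in (i) and $s=c$ in (ii). The $s$-tuples of vectors of $W$ that fail to span $U$ have codimension at least $2$ for all but finitely many $\lambda$, and at least $1$ for the others. So the span $S$ of a general $s$-tuple satisfies
$$S+K+A_\lambda=W\qquad\text{for all }\lambda\in\mathbb P^1.\tag{0.1}$$

Let $q$ be Hankel, with radical $R\supset S+K$. If $a\in A\cap R$, then $q(ta,A)=q(a,tA)=0$. Since $A+R=W$, this gives $ta\in R$. Hence $t$ induces an endomorphism of $A/(A\cap R)=W/R$. By (0.1), $t-\lambda$ is surjective on $W/R$ for every $\lambda\in\mathbb C$. Thus $W/R=0$. ∎

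### 0.2 General cubics

We view a cubic form $F$ on $\mathbb C^n$ also as a symmetric trilinear form. The following lemma says that the Hessians of a general cubic cannot all be nearly Hankel for the same shift.

**Lemma 0.2.** *Let $r\ge5$ and $n\ge28r$. There is a nonempty Zariski open set $\mathcal U_{n,r}$ of nonsingular cubic forms $F$ on $\mathbb C^n$ for which no pair of linear maps $P,Q:A\to\mathbb C^n$ has both of the following properties:*

*(a) every nontrivial linear combination of $P$ and $Q$ has rank at least $n-r-1$;*

*(b) for every zero $v$ of $F$, the alternating form*
$$\omega_v(a,b)=F(v,Qa,Pb)-F(v,Pa,Qb)$$
*has rank at most $2r$.*

*Proof.* Suppose $F$ is nonsingular and such a pair exists. A general vector is a sum of two zeros of $F$, so $\omega_v$ has rank at most $4r$ for every $v\in\mathbb C^n$.

Put $m=8r$. We claim that there are $a_1,\dots,a_m\in A$ such that the $2m$ vectors $u_i=Pa_i$, $u_i'=Qa_i$ are independent. Suppose $j<m$ of the $a_i$ have been chosen, and work modulo the span of the corresponding $2j$ vectors. By (a), every nontrivial combination of $P$ and $Q$ still has rank at least $2$. If $Pa$ and $Qa$ were dependent for all $a$, we would have $Qa=\lambda(a)Pa$ whenever $Pa\ne0$. Considering $a+b$ shows that $\lambda(a)=\lambda(b)$ when $Pa,Pb$ are independent. Then $Q=\lambda P$ for a constant $\lambda$, a contradiction. This proves the claim.

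Thus there are independent vectors $u_i,u_i'$ such that every alternating matrix
$$\big(F(v,u_i',u_j)-F(v,u_i,u_j')\big)_{1\le i,j\le m}\tag{0.2}$$
has rank at most $4r$. Fix these vectors, complete them to a basis by $e_1,\dots,e_{n-2m}$, and let $F$ vary. The numbers $F(e_l,u_i',u_j)$ are independent coefficients of $F$. So the matrices (0.2) for $v=e_1,\dots,e_{n-2m}$ can be prescribed arbitrarily, and the rank conditions have codimension at least
$$(n-2m)\binom{m-4r}{2}=2r(4r-1)(n-16r)\ge38r(n-16r)>16rn.$$
The vectors $u_i,u_i'$ depend on $16rn$ parameters. Hence the cubics in question lie in a proper closed subset. ∎

## 1. Width: Basic notions

A singularity on a parameter space usually comes with a large smooth factor, and may be hidden by nilpotents or by other components. To exclude it we need an invariant that survives all of these. In §1.1 we define such an invariant and list examples that will be followed through the paper. In §1.2 we check its behavior under retraction.

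### 1.1 Definition, examples, remarks

Let $Z$ be a germ, with maximal ideal $\mathfrak m$ and Zariski tangent space $T_Z$. Its space of *quadratic equations* is
$$Q(Z)=\ker\big(\mathrm{Sym}^2(\mathfrak m/\mathfrak m^2)\to\mathfrak m^2/\mathfrak m^3\big).$$
Its elements are symmetric forms on $T_Z$, and they pull back under maps of germs. If $Z\subset(\mathbb C^e,0)$, each $q\in Q(Z)$ is the restriction of the Hessian $\mathrm{Hess}\,G(0)$ of some $G$ in the ideal of $Z$ with $dG(0)=0$.

**Definition 1.1.1.** For a subspace $W\subset T_Z$, let $w(Z,W)$ be the least dimension of a subspace $S\subset W$ such that
$$q\in Q(Z),\quad q(S,W)=0\quad\Longrightarrow\quad q(W,W)=0.$$
If $Z$ is reduced and irreducible, its *width* $w(Z)$ is the maximum of $w(Z,W)$ over all limits $W$ of tangent spaces at smooth points tending to the origin.

A *branch* of a scheme is an irreducible component, with reduced structure, of one of its analytic germs. A germ $Z$ is a *retract* of $M$ if there are maps $i:Z\to M$ and $\pi:M\to Z$ with $\pi i=\mathrm{id}$.

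**Definition 1.1.2.** A germ $Z$ *occurs* on a scheme $H$ if
$$Z\times(\mathbb C^b,0)\simeq(H,x)\times(\mathbb C^a,0)$$
for some $x,a,b$. A reduced irreducible germ *occurs weakly* on $H$ if it is a retract of the product of a branch of $H$ with a smooth germ.

*Remarks 1.1.3.* (1) Multiplying by $(\mathbb C^a,0)$ leaves $Q(Z)$ unchanged, and adds a summand $\mathbb C^a$ to $T_Z$ and to each limit of tangent spaces. So it changes neither $w(Z,T_Z)$ nor $w(Z)$.

(2) Let $Z$ be reduced and irreducible. If $Z$ occurs on $H$, on $H_{\rm red}$ or on a reduced component of $H$, or is a retract of a germ that does, then $Z$ occurs weakly on $H$. Indeed, $i(Z)$ lies in a single branch.

(3) If a vector field $\xi$ on $(\mathbb C^e,0)$ preserves the ideal of $Z$, then $\xi(0)$ lies in the radical of every $q\in Q(Z)$. For with $G$ as above, $\xi G$ lies in the ideal, so its linear term $\mathrm{Hess}\,G(0)(\xi(0),\cdot)$ vanishes on $T_Z$.

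*Stock Examples 1.1.4.*

**A.** For $\mathrm{Spec}\,\mathbb C[x_1,\dots,x_n]/(x_1,\dots,x_n)^2$, every quadratic form is an equation.

More generally, let $r\ge3$ and $n\ge r-1$, and put $d=n-r+2$. Consider tuples $(y_1,\dots,y_{r-2})$ in which $y_1$ is a polynomial in $t$ of degree at most $d$ and the other entries are constants. The identities $y_iy_j\equiv0$ define a germ of embedding dimension $n$ with
$$\dim Q=(2d+1)+(r-3)(d+1)+\binom{r-2}2=(r-1)n-\binom{r-1}2.\tag{1.1}$$
For $n=r-1$ this is the preceding fat point.

**B.** Let $V_n=\mathbb C^n/\pm1$, the cone of symmetric $n\times n$ matrices $(x_{ij})$ of rank at most one. Along the ray on which only $x_{nn}$ is nonzero, its tangent space is
$$W=\{x_{ij}=0\text{ for }i,j<n\}.$$
The equations $x_{in}x_{jn}-x_{ij}x_{nn}$ restrict on $W$ to all quadratic monomials in $x_{1n},\dots,x_{n-1,n}$. A subspace of dimension at most $n-2$ is annihilated by a nonzero linear form in these variables, so it lies in the radical of the square of that form. Hence $w(V_n)\ge n-1$.

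**C.** Let $D_n$ be the cone of all $n\times n$ matrices of rank at most one. The same argument, applied to the products $x_{in}x_{nj}$, gives $w(D_n)\ge n-1$.

**D.** For a nonsingular cubic form $F$, let $Z_F=\{F=0\}\subset\mathbb C^n$. It has no quadratic equations, so it will need a separate argument.

**E.** Let $L$ be a base-point-free line bundle on a smooth connected curve $C$. Let $X$ be a projective closure of the threefold $\{xz=y^2\}$ in the total space of $(L^2)^{\oplus3}$. The sections
$$(a^2,ab,b^2),\qquad a,b\in H^0(L),$$
form an open subset $M_L$ of a reduced component of $\mathrm{Hilb}(X)$. Indeed, a nowhere vanishing section determines a square root of $L^2$, and square roots are discrete.

### 1.2 Retracts

**Proposition 1.2.1.** *Let $Z$ be a retract of $M$. Then $w(Z,T_Z)\le w(M,T_M)$. If both are reduced and irreducible, then $w(Z)\le w(M)$.*

*Proof.* Pulling back quadratic equations by $\pi$ shows that
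$$w(Z,d\pi(W))\le w(M,W)$$
for every $W\subset T_M$. This gives the first assertion. For the second, let $W'=\lim T_{z_\nu}Z$. It suffices to find a limit $W$ of tangent spaces of $M$ with $d\pi(W)=W'$.

By Whitney [Wh, §19], there is a dense set of smooth points $z\in Z$ such that every limit at $i(z)$ of tangent spaces of $M_{\rm reg}$ contains $di(T_zZ)$. We may take the $z_\nu$ in this set. Choose $x_\nu\in M_{\rm reg}$ within $1/\nu$ of $i(z_\nu)$ such that:

* $T_{x_\nu}M$ is within $1/\nu$ of a space containing $di(T_{z_\nu}Z)$;
* $\pi(x_\nu)$ is a smooth point of $Z$ whose tangent space is within $1/\nu$ of $T_{z_\nu}Z$.

Any subsequential limit $W$ of the $T_{x_\nu}M$ satisfies $W\supset di(W')$ and $d\pi(W)\subset W'$. Thus $d\pi(W)=W'$. ∎

## 2. Second-order deformations of rational curves

Deformations of a map $f:\mathbb P^1\to X$ to a manifold are controlled by the normal atom of its graph, $f^*T_X[-1]$ (see [R, Examples 1.1.4]). The tangent space is $H^0(f^*T_X)$, and $\mathrm{Hom}(\mathbb P^1,X)$ is smooth at $f$ if $H^1(f^*T_X)=0$ ([Kol, II.1]). Multiplication by $t$ is a shift on the tangent space, defined on the sections that vanish at $\infty$.

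This section studies how that shift interacts with second-order deformations. In §2.1 we treat the scheme structure. In §2.2 we derive the differential equations that will give access to the reduced structure.

### 2.1 Quadratic equations

The primary obstruction is a cup product with the Atiyah class, so it factors through multiplication of sections (compare [Kap]). The proof below recovers this directly. The resulting bound does not involve $h^0$ or $h^1$ of $f^*T_X$, both of which may be far larger than $n$.

**Theorem 2.1.1.** *Let $X$ be a complex manifold of dimension $r$. Let $Z$ be a germ of embedding dimension $n\ge r-1$ that occurs on $\mathrm{Hom}(\mathbb P^1,X)$, or is a retract of a germ that does. Then*
$$\dim Q(Z)\le(r-1)n-\binom{r-1}2.$$

*Proof.* Let $M$ be the germ of $\mathrm{Hom}(\mathbb P^1,X)$ at $f$, and let $T=H^0(f^*T_X)$. We first show that $w(M,T)\le r-1$. If $f^*T_X$ has no negative summand, then $M$ is smooth and there is nothing to prove. Otherwise $f$ is nonconstant and the shift on $T$ has corank at most $r-1$.

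The first infinitesimal neighborhood of the graph of $f$ is $\mathrm{Spec}_{\mathbb P^1}(\mathcal O\oplus f^*\Omega_X)$. Its space of sections is the subscheme of $T$ defined by
$$u\cdot u=0\quad\text{in }H^0(\mathrm{Sym}^2f^*T_X).$$
This maps to $M$, inducing the identity on tangent spaces. Hence every $q\in Q(M)$ factors through multiplication of sections, and is Hankel.

The space $K=df(H^0(T_{\mathbb P^1}))$ comes from the action of $PGL_2$, so it lies in the radical of $q$ by Remark 1.1.3(3). It is contained in $A_\lambda$ only if $df(\lambda)=0$. Lemma 0.1(ii) now gives $w(M,T)\le r-1$.

By Remark 1.1.3(1) and Proposition 1.2.1, $w(Z,T_Z)\le r-1$. So there is a subspace $S\subset T_Z$ of dimension $r-1$ such that each $q\in Q(Z)$ is determined by its restriction to $S\times T_Z$. These restrictions of symmetric forms span a space of the stated dimension. ∎

*Examples 1.1.4, cont.* **A.** The fat point does not occur if $n\ge r$.

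### 2.2 Ultrahyperbolic equations

An *evaluation function* on a space of maps $\mathbb P^1\to Y$ is a function $g\mapsto h(g(p))$, where $p\in\mathbb P^1$ and $h$ is a local holomorphic function on $Y$.

A *second-order vector* at a point of a manifold is a linear functional $D$ on germs of functions such that
$$D(\phi\psi)=\phi\,D\psi+\psi\,D\phi+\sum_j\big(u_j(\phi)v_j(\psi)+v_j(\phi)u_j(\psi)\big)\tag{2.1}$$
for some tangent vectors $u_j,v_j$. Its *symbol* is the symmetric tensor $\sum u_j\cdot v_j$, and every symmetric tensor is a symbol. If $D$ annihilates the components of a map $\Phi$ to $\mathbb C^e$, Taylor's formula gives
$$D(G\circ\Phi)=\sum_j\mathrm{Hess}\,G\big(d\Phi(u_j),d\Phi(v_j)\big).\tag{2.2}$$

**Lemma 2.2.1.** *Let $Y$ be smooth, let $f:\mathbb P^1\to Y$, and put $\mathcal T=f^*T_Y$. Assume $H^1(\mathcal T)=0$. Every element $\sigma$ of the kernel of*
$$\mathrm{Sym}^2H^0(\mathcal T)\to H^0(\mathrm{Sym}^2\mathcal T)$$
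*is the symbol of a second-order vector at $f\in\mathrm{Hom}(\mathbb P^1,Y)$ that annihilates all evaluation functions.*

*Proof.* Take any $D$ with symbol $\sigma$. For each $p\in\mathbb P^1$, the functional
$$h\longmapsto D\big(g\mapsto h(g(p))\big)$$
is a derivation at $f(p)$, by (2.1) and the hypothesis on $\sigma$. It depends holomorphically on $p$, so it defines a section $u\in H^0(\mathcal T)$. This section is a tangent vector to $\mathrm{Hom}(\mathbb P^1,Y)$, and $D-u$ has the required property. ∎

The next lemma allows us to apply this at the general point of any component, however singular the target and however nonreduced the component.

**Lemma 2.2.2.** *Let $X$ be a projective scheme and $M$ a reduced irreducible component of $\mathrm{Hom}(\mathbb P^1,X)$. Let $\mu:Y\to X$ be a resolution of the subvariety swept out by $M$. There is a dense Zariski open set $M^\circ\subset M_{\rm reg}$ such that each $f\in M^\circ$ lifts to $\tilde f:\mathbb P^1\to Y$ with $H^1(\tilde f^*T_Y)=0$, and composition with $\mu$ is an isomorphism*
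$$(\mathrm{Hom}(\mathbb P^1,Y),\tilde f)\simeq(M,f).$$

*Proof.* The rational map $\mathbb P^1\times M_{\rm reg}\dashrightarrow Y$ is defined outside codimension two. It therefore gives a lifting $j:M^\circ\to\mathrm{Hom}(\mathbb P^1,Y)$ on a dense open set. That rational map is dominant, so its differential is generically surjective. After shrinking $M^\circ$, each $\tilde f^*T_Y$ is thus generated at some point by global sections. It has no negative summand, so $H^1=0$.

Hence $j(M^\circ)$ lies in the smooth locus of $\mathrm{Hom}(\mathbb P^1,Y)$, in a single component $\tilde M$. The image of $\tilde M$ under composition with $\mu$ is irreducible and contains $M^\circ$, so it lies in $M$. The map $\tilde M\to M$ is injective on curves meeting the locus where the resolution is an isomorphism. So $\dim\tilde M=\dim M$, and the section $j$ is a local isomorphism. ∎

## 3. Singularities of components

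We now prove the main theorems. The argument has three steps:

(i) choose coordinates near the singular point that satisfy the equations of Lemma 2.2.1 at nearby general points;

(ii) deduce from (2.2) that the Hessian of every function vanishing on the branch satisfies a Hankel identity there;

(iii) pass to the limit and apply §0.

We do this for rational curves in §3.1 and for arbitrary genus in §3.2. Constructions showing that the bounds for rational curves are close to optimal are given in §3.3.

### 3.1 Case of rational curves

Let $X\subset\mathbb P^N$ be a projective scheme of dimension at most $r$. Let $M'$ be a branch of $\mathrm{Hom}(\mathbb P^1,X)$ at $f_0$, lying on the component $M$. Then $M'\cap M^\circ$ is dense in $M'$.

The space $H=\mathrm{Hom}(\mathbb P^1,\mathbb P^N)$ is smooth, and its cotangent space at $f_0$ is spanned by differentials of evaluation functions. Fix coordinates on $H$, centered at $f_0$, that consist of evaluation functions. Hessians are taken in these coordinates.

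**Proposition 3.1.** *Let $f_\nu\in M'\cap M^\circ$ tend to $f_0$. After passing to a subsequence, $T_{f_\nu}M$ tends to a subspace $W\subset H^0(f_0^*T_{\mathbb P^N})$, and there is a subspace $A\subset W$ with the following properties.*

*(i) $A$ has codimension at most $r$, its elements vanish at $\infty$, and $tA\subset W$.*

*(ii) If $G$ vanishes on $M'$ and $c_\nu\,\mathrm{Hess}\,G(f_\nu)\to q$ for some scalars $c_\nu$, then $q|_W$ is Hankel.*

*Proof.* Put $\mathcal T_\nu=\tilde f_\nu^*T_Y$, a bundle of rank at most $r$. By Lemma 2.2.2, the $\mathcal O$-linear map $d\mu$ identifies $H^0(\mathcal T_\nu)$ with $T_{f_\nu}M$. Let $A_\nu$ be the image of $H^0(\mathcal T_\nu(-\infty))$. It has codimension at most $r$, and $tA_\nu\subset T_{f_\nu}M$.

For $a,b\in H^0(\mathcal T_\nu(-\infty))$, apply Lemma 2.2.1 to
$$\sigma=(ta)\cdot b-a\cdot(tb).$$
Our coordinates restrict to evaluation functions for $Y$, so the resulting second-order vector annihilates them. Since $G$ vanishes on $M$ near $f_\nu$, (2.2) gives
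$$\mathrm{Hess}\,G(f_\nu)(ta,b)=\mathrm{Hess}\,G(f_\nu)(a,tb)\qquad(a,b\in A_\nu).$$

The sections vanishing at $\infty$ form a subbundle of $T_H$, and multiplication by $t$ is a bundle map from it to $T_H$. Pass to a subsequence along which $T_{f_\nu}M$ and $A_\nu$ converge. Both assertions follow by continuity. ∎

Note that $(A,t)$ is a shift, because multiplication by $t-\lambda$ is injective on sections.

**Theorem 3.2.** *If $X$ is a projective scheme of dimension $r$, every branch of $\mathrm{Hom}(\mathbb P^1,X)$ has width at most $r$. So does every germ that occurs weakly on $\mathrm{Hom}(\mathbb P^1,X)$.*

*Proof.* If $f_0$ is constant, then $\dim M'\le r$ and the bound is trivial. Assume $f_0$ is nonconstant. Any limit $W$ of tangent spaces of $M'$ can be obtained along a sequence in $M^\circ$. By Proposition 3.1 with $c_\nu=1$, every $q\in Q(M')$ is Hankel on $W$, for one shift of corank at most $r$.

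The vector fields of the $PGL_2$-action are tangent to $M'$. So $K=df_0(H^0(T_{\mathbb P^1}))$ lies in $W$, and it lies in the radical of $q$ by Remark 1.1.3(3). Elements of $A_\lambda$ vanish at $\lambda$, so $K\subset A_\lambda$ only if $df_0(\lambda)=0$. Lemma 0.1(ii) gives $w(M',W)\le r$.

The last assertion follows from Remark 1.1.3(1) and Proposition 1.2.1. ∎

Rescaling the Hessians also excludes isolated hypersurface singularities.

**Theorem 3.3.** *Let $r\ge5$, $n\ge28r$ and $F\in\mathcal U_{n,r}$. If $X$ is a projective scheme of dimension at most $r$, then $Z_F$ occurs neither on $\mathrm{Hom}(\mathbb P^1,X)$, nor on its reduction, nor on any of its reduced components.*

*Proof.* Otherwise $M'\times\mathbb C^a\simeq Z_F\times\mathbb C^b$ for some branch $M'$. Then $T=T_{M'}$ has dimension $\dim M'+1$. The cone $Z_F$ is invariant under no nonzero translation. Comparing tangent cones therefore shows that the tangent cone of $M'$ is $\{F\circ\pi=0\}$ for a linear surjection $\pi:T\to\mathbb C^n$.

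Choose a smooth germ in $H$ that contains $M'$ and has tangent space $T$. Pull back the equation of $M'$ in this germ by a retraction from $H$. We obtain a function
$$G=F\circ\pi+(\text{terms of order}\ge4)$$
vanishing on $M'$, where $\pi$ has been extended linearly. Put
$$A_T=\{a\in T:\ a(\infty)=0,\ ta\in T\},\qquad Pa=\pi(a),\qquad Qa=\pi(ta).$$
We have $A_T\ne T$, since multiplication by $t$ has no eigenvector.

Let $v\ne0$ be a zero of $F$, and lift it to $\tilde v\in T$. As $\tilde v$ lies in the tangent cone, there are $f_\nu\in M'\cap M^\circ$ and $\epsilon_\nu\to0$ with $f_\nu/\epsilon_\nu\to\tilde v$ in our coordinates. Then
$$\epsilon_\nu^{-1}\mathrm{Hess}\,G(f_\nu)\longrightarrow6F(v,\pi\,\cdot,\pi\,\cdot).$$
Proposition 3.1 provides a subspace $A\subset A_T$, of codimension at most $r+1$ in $T$, on which $\omega_v$ vanishes.

This subspace has codimension at most $r$ in $A_T$, so $\omega_v$ has rank at most $2r$. Also $A_T$ and each $(t-\lambda)A_T$ have codimension at most $r+1$ in $T$. So every nontrivial combination of $P$ and $Q$ has rank at least $n-r-1$. This contradicts Lemma 0.2. ∎

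### 3.2 Case of arbitrary genus

A curve in $X$ with a pencil of degree $k$ gives a rational curve in $\mathrm{Hilb}^k(X)$. Two new difficulties arise. Coordinates on $\mathrm{Hilb}(X)$ are not evaluation functions, so they satisfy only some of the equations of §2.2. Moreover, the pencil may degenerate as we approach the singular point.

**Theorem 3.4.** *Let $X$ be a projective scheme of dimension $r$. Let $M$ be a reduced component of $\mathrm{Hilb}(X)$ whose general member is a smooth connected curve of gonality $k$. Then every branch $M'$ of $M$ at a smooth curve $C_0$ has*
$$w(M')\le3(kr+1).$$

*Proof.* **Step 1: pencils.** A map $f:\mathbb P^1\to\mathrm{Hilb}^k(X)$ is a subscheme of $\mathbb P^1\times X$ that is finite and flat of degree $k$ over $\mathbb P^1$. Consider the open set of those $f$ for which this subscheme is a smooth connected curve, embedded in $X$ by the projection. It maps to $\mathrm{Hilb}(X)$, and one of its reduced components $P$ dominates $M$.

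The variety swept out by $P$ generically parametrizes reduced subschemes, so it has dimension at most $kr$. Let $Y$ be its resolution. By Lemma 2.2.2 and generic smoothness, there is a dense open set $M^\circ\subset M_{\rm reg}$ with the following property. Each $C\in M^\circ$ comes from a map $f:\mathbb P^1\to Y$ such that $\mathcal T=f^*T_Y$ has $H^1(\mathcal T)=0$, and
$$(\mathrm{Hom}(\mathbb P^1,Y),f)\longrightarrow(M,C)$$
is a submersion.

Write $u\mapsto\bar u$ for its differential, which takes values in $H^0(N_{C/\mathbb P^N})$. Let $x\in C$ lie over a point $p\in\mathbb P^1$ that is not a branch point. Near $f(p)$ the universal subscheme is étale over $Y$. Its sheet through $x$ is a local holomorphic map $e$ from $Y$ to $X$, and $\bar u(x)$ is the normal component of $de(u(p))$. Consequently, regarding $t$ as a function on $C$,
$$\overline{tu}=t\,\bar u\qquad\text{for }u\in H^0(\mathcal T(-\infty)).\tag{3.1}$$

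**Step 2: coordinates.** The number of zeros of a nonzero section of $N_{C_0/\mathbb P^N}$ is bounded, say by $z$. Choose $m>2\max(z,k)$ points of $C_0$. Around them take disjoint charts $(s,y_1,\dots,y_{N-1})$ of $\mathbb P^N$ in which $C_0$ is the $s$-axis. In the $i$-th chart, a curve $C$ near $C_0$ is a graph $y_j=\phi_{ij}(s,C)$.

The differential of
$$\Phi=\big(\phi_{ij}(0,\cdot)\big):(M,C_0)\to(\mathbb C^{m(N-1)},0)$$
evaluates normal fields at $m$ points. It is injective at $C_0$, so $\Phi$ is an embedding.

**Step 3: equations.** Let $C\in M^\circ$ be near $C_0$, and let $a,b\in H^0(\mathcal T(-2\infty))$. Let $D$ be the second-order vector given by Lemma 2.2.1 for
$$\sigma=(t^2a)\cdot b-2(ta)\cdot(tb)+a\cdot(t^2b).$$
We claim that $D$ annihilates the pullbacks of the components of $\Phi$.

For local functions $h_1,h_2$ on $Y$, formula (2.1) gives
$$D\big(h_1(g(t))\,h_2(g(t'))\big)=(t-t')^2\big(a(t)(h_1)\,b(t')(h_2)+b(t)(h_1)\,a(t')(h_2)\big),$$
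where $D$ acts in the variable $g\in\mathrm{Hom}(\mathbb P^1,Y)$. Differentiating in $t'$ at $t'=t$ yields
$$D\big(h_1(g(t))\,\partial_t h_2(g(t))\big)=0.\tag{3.2}$$

Take $s_0$ general, so that the point of $C$ with $s=s_0$ in the $i$-th chart lies over a finite point $p$ that is not a branch point. Pull back $s$ and $y_j$ to $Y$ by the corresponding sheet $e$. For $g$ near $f$, with associated curve $C_g$, the residue theorem on a small circle about $p$ gives
$$\phi_{ij}(s_0,C_g)=\frac1{2\pi\sqrt{-1}}\oint\frac{y_j(g(t))}{s(g(t))-s_0}\,\partial_t s(g(t))\,dt.$$
By (3.2), $D$ annihilates this function. Letting $s_0\to0$ proves the claim.

Hence, if $C\in M'$ and $G$ vanishes on $\Phi(M')$, (2.2) shows that $q=\mathrm{Hess}\,G(\Phi(C))$ satisfies
$$q(t^2a,b)-2q(ta,tb)+q(a,t^2b)=0.\tag{3.3}$$
Here sections of $\mathcal T$ are replaced by their images in $\mathbb C^{m(N-1)}$. All of this holds for any affine coordinate $t$.

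**Step 4: limits.** Let $W=\lim T_{C_\nu}M$ with $C_\nu\in M'\cap M^\circ$ tending to $C_0$, and choose $f_\nu$ as in Step 1. The $m$ points of $C_\nu$ with $s=0$ map to $m$ points of $\mathbb P^1$. At most $k<m/2$ of these coincide.

Such a configuration can be moved by a Möbius transformation to one whose center of mass on the sphere is the origin ([MFK, Chapter 8]). A limit of these configurations again has center of mass zero, so at most half of its points coincide. After passing to a subsequence and rotating, we thus obtain coordinates $t_\nu$ whose values at the $m$ points converge to finite limits, no limit being repeated more than $m/2$ times.

These values define diagonal operators $t_\nu\to t$ on $\mathbb C^{m(N-1)}$. An element of $W$ killed by $t-\lambda$ comes from a normal field on $C_0$ with at least $m/2>z$ zeros. So $t-\lambda$ is injective on $W$.

Let $A$ and $B$ be subsequential limits of the images of $H^0(\mathcal T_\nu(-\infty))$ and $H^0(\mathcal T_\nu(-2\infty))$. Then $B\subset A\subset W$, each of codimension at most $kr$ in the next. By (3.1), $tB\subset A$ and $tA\subset W$. Thus $(A,t)$ is a shift on $W$ and $(B,t)$ is a shift on $A$.

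By continuity, every $q\in Q(M')$ satisfies (3.3) for $a,b\in B$. This says exactly that the alternating form
$$\omega(a,b)=q(ta,b)-q(a,tb)$$
on $A$ is Hankel.

Choose $S_0\subset W$ and $S_1\subset A$ by Lemma 0.1(i) for the two shifts, and put $S=S_0+S_1+tS_1$. Then $\dim S\le3(kr+1)$. If $q(S,W)=0$, then $\omega(S_1,A)=0$, so $\omega=0$. Hence $q|_W$ is Hankel. Its radical contains $S_0$, so it is zero. ∎

### 3.3 Singularities that do occur

We use a gluing of two affine spaces that is familiar from the study of rational curves on threefolds (see [Ka], [F]).

**Proposition 3.5.** *Let $V$ be the space of $m$-tuples of polynomials $y_i(t)$ with $\deg y_i\le d_i$, where $d_i\ge0$. Let $G\in\mathbb C[t,t^{-1},y_1,\dots,y_m]$ and $\ell\ge1$. Let $\Sigma\subset V$ be the subscheme defined by the coefficients of $1,t,\dots,t^{\ell-1}$ in $G(t,y(t))$. Then $\Sigma$ is isomorphic to an open subscheme of the Hilbert scheme of smooth rational curves on a smooth projective variety of dimension $m+2$.*

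*The same holds for the subscheme of $V$ defined by any finite set of polynomial identities $G_j(t,y(t))\equiv0$.*

*Proof.* Glue two copies of $\mathbb A^{m+2}$ by
$$t'=t^{-1},\qquad y_i'=t^{-d_i}y_i,\qquad u'=t^{\ell+1}u+tG(t,y).$$
The result is smooth, and affine over $\mathbb P^1$, so it has a smooth projective compactification $X$. Its scheme of sections over $\mathbb P^1$ is open in $\mathrm{Hilb}(X)$.

A section with coefficients in a ring $R$ consists of $y\in V\otimes R$, $u\in R[t]$ and $u'\in R[t^{-1}]$ satisfying the last gluing relation. Given $y$, such $u,u'$ exist precisely when the coefficients of $1,\dots,t^{\ell-1}$ in $G(t,y(t))$ vanish, and they are then unique.

For the last assertion, take $G=\sum t^{je}G_j$ with $e$ large, and then take $\ell$ large. ∎

**Theorem 3.6.** *Let $r\ge3$. Every closed subscheme of $\mathbb A^{r-2}$ is isomorphic to an open subscheme of the Hilbert scheme of smooth rational curves on some smooth projective $r$-fold. Every irreducible affine variety of dimension at most $r-3$ is isomorphic to an open subset of a reduced component of such a Hilbert scheme.*

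*Proof.* The first assertion is Proposition 3.5 with all $d_i=0$.

For the second, let $Z\subset\mathbb C^N$ have dimension $n$, with $1\le n<N$. We may take $r=n+3$, since further unknowns can be added and set equal to zero. Let $d\ge N$, and choose a general element
$$L\in\mathrm{Hom}(\mathbb C^N,\mathbb C^{n+1})\otimes H^0(\mathcal O_{\mathbb P^1}(d)).$$
It embeds $\mathbb C^N$ linearly in $V=H^0(\mathcal O(d))^{n+1}$. It also defines a map $\psi$ from $\mathbb P^1\times Z$ to the total space of $\mathcal O(d)^{n+1}$.

Let $Z_\infty\subset\mathbb P^{N-1}$ be the set of points at infinity of $Z$. On $\mathbb P^1\times Z_\infty$, which has dimension $n$, the element $L$ is a general member of a generating space of sections of a bundle of rank $n+1$. So it vanishes nowhere there, and $\psi$ is finite. For general $t$, the map $L(t)$ is a general linear projection. Hence $\psi$ is birational onto a hypersurface $\{G=0\}$.

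Let $\Sigma\subset V$ be defined by $G(t,y(t))\equiv0$. It contains $L(Z)$. A section in $\Sigma$ that meets the open set over which $\psi$ is an isomorphism lifts to $\mathbb P^1\times Z$. The lift is constant in $Z$, because $Z$ is affine. So $L(Z)\simeq Z$ contains a nonempty open subset of $\Sigma$, and is therefore a component of it. Now apply Proposition 3.5. ∎

*Examples 1.1.4, conclusion.*

**A.** By Proposition 3.5 and (1.1), the bound of Theorem 2.1.1 is attained for all $r\ge3$ and $n\ge r-1$. In particular, for $r\ge3$ the fat point in $n$ variables occurs for rational curves on a smooth $r$-fold if and only if $n\le r-1$.

**B, C.** By Theorem 3.2, neither $V_n$ nor $D_n$ occurs weakly for rational curves in dimension $r$ when $n\ge r+2$. By Theorem 3.6, $V_n$ does occur on a reduced component when $n\le r-3$.

**D.** Take $m=\ell=1$ and $d_1=n-1$ in Proposition 3.5. Choose $\lambda\in\mathbb C[t^{-1}]$ such that the constant term of $\lambda p$ is $\sum_{i=1}^np(i)$ for every polynomial $p$ of degree at most $3n-3$, and put $G=\lambda y^3$. The values $y(1),\dots,y(n)$ are coordinates on $V$. So the Fermat cubic cone in any number of variables occurs on a threefold, in contrast to Theorem 3.3.

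**E.** Let $C\subset\mathbb P^{n-1}$ be a smooth complete intersection of cubics, and let $L=\mathcal O(1)$. Then $h^0(L)=n$ and $\mathrm{Sym}^2H^0(L)\to H^0(L^2)$ is injective. So $(a^2,ab,b^2)\mapsto a^2$ retracts $M_L$ onto $V_n$. Thus the gonality cannot be omitted from Theorem 3.4, even for $r=3$.

Combining Example B with Theorem 3.4 and Proposition 1.2.1, and recalling that a curve of genus $g$ has gonality at most $g+1$, we obtain the following.

**Corollary 3.7.** *Fix $r$ and $k$. Murphy's law fails for the components of Hilbert schemes of smooth connected curves, in projective schemes of dimension at most $r$, whose general member has gonality at most $k$. More precisely, $\mathbb C^n/\pm1$ does not occur on them, even weakly, for $n\ge3kr+5$. In particular, Murphy's law fails for smooth curves of bounded genus in varieties of bounded dimension.*

*Remark.* The differential geometry used in §2.2 has a long history. For lines in three-space, Lemma 2.2.1 amounts to John's ultrahyperbolic equation [Jo]. Shifts on the tangent spaces of smooth families of rational curves appear as Kronecker webs in [Z] and as Kronecker structures in [BP]. Lemma 0.1 is close to the theory of displacement rank [KS]. As far as we know, the use of these structures to restrict singularities, and to control reduced components, is new.

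Our results have two limitations. They concern a component itself and do not extend as stated to its normalization: in Example E with $C=\mathbb P^1$ and $L=\mathcal O(n-1)$, the normalization of $M_L$ is $\mathbb C^{2n}/\pm1$. They also do not decide whether Murphy's law holds for smooth curves in $\mathbb P^3$ when the gonality is unbounded. They show only that any proof of it must use curves of unbounded gonality.
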